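# A short proof of the stability of cosmological Kaluza–Klein spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branding, Fajman and Kröncke proved that the product of a closed Milne universe with a flat torus is future stable under torus-invariant vacuum perturbations. We give a short proof with the same hypotheses and the same regularity. In a weighted wave gauge, the full higher-dimensional Einstein equations become one autonomous damped wave equation, $\ddot u+2\dot u+Au=\text{quadratic terms}$. The operator $A$ is block diagonal and nonnegative, and its kernel consists of exact solutions. One energy estimate then gives stability. The constant mean curvature foliation is constructed afterwards by a contraction.

## 1. Introduction

### 1.1 The theorem

Let $(M,\gamma)$ be a closed connected 3-manifold with $\operatorname{Ric}\gamma=-2\gamma$, that is, with sectional curvature $-1$. Let $(\mathbb T^q,\delta)$ be a flat torus with orthonormal linear coordinates $y^m$. On $(0,\infty)\times M\times\mathbb T^q$ consider the flat metric
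$$\bar g=\eta+\delta,\qquad \eta=-dt^2+t^2\gamma ,$$
and put $T=\log t$. Second fundamental forms are signed so that the slice $t=1$ has data $(\gamma+\delta,\gamma)$. *Invariant* means invariant under the translations of $\mathbb T^q$.

For a symmetric 2-tensor on $M\times\mathbb T^q$, the natural rescaling $[\,\cdot\,]_t$ multiplies the $M$-block by $t^{-2}$, the mixed block by $t^{-1}$, and the torus block by $1$.

An invariant metric $g$ near $\bar g$ can be written uniquely as
$$g=(\det\Phi)^{-1/2}\,\tilde g+\Phi_{mn}(dy^m+\mathcal A^m)(dy^n+\mathcal A^n).\tag{1}$$
Here the Einstein-frame metric $\tilde g$, the one-forms $\mathcal A^m$ and the matrix $\Phi$ live on the four-dimensional base. We measure $\mathcal A$ with the metric $dT^2+\gamma$.

Let $\lambda_1$ be the first positive eigenvalue of $-\Delta_\gamma$ on functions, and put $\lambda=\min(1,\lambda_1)$.

**Theorem.** *Fix an integer $s\ge4$ and $0<\mu<1-\sqrt{1-\lambda}$. Let $(g_0,k_0)$ be invariant data on $M\times\mathbb T^q$ that satisfy the vacuum constraints and*
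$$\|g_0-(\gamma+\delta)\|_{H^s}+\|k_0-\gamma\|_{H^{s-1}}\le\varepsilon .$$
*If $\varepsilon$ is small enough, the following hold.*

**(a)** *The data have an invariant globally hyperbolic vacuum development $g$ on $\{T>-2\}$, with initial slice $t=1$. It is future causally geodesically complete. The maximal globally hyperbolic development is invariant, and $\{t\ge1\}$ is the whole future of the initial slice in it.*

**(b)** *There are a constant $\kappa$ and a flat metric $\Phi_\infty$ on $\mathbb T^q$, with $|\kappa-1|+|\Phi_\infty-\delta|\le C\varepsilon$, such that the data $(g_t,k_t)$ induced on the $t$-slices satisfy*
$$\big\|[g_t]_t-(\kappa\gamma+\Phi_\infty)\big\|_{H^s}+\big\|t[k_t]_t-\sqrt\kappa\,\gamma\big\|_{H^{s-1}}\le C\varepsilon t^{-\mu}.\tag{2}$$
*In particular, the slices have almost constant mean curvature: $t\operatorname{tr}k_t=3/\sqrt\kappa+O(\varepsilon t^{-\mu})$.*

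**(c)** *The metric $\tilde g$ is also future causally geodesically complete. A region of the base containing $\{t\ge1\}$ has a $C^1$ foliation by spacelike graphs $M_S=\{T=S+f_S(x)\}$, $S\ge-1$. The leaf $M_S$ has constant $\tilde g$-mean curvature $\tau=3\rho^{-1}e^{-S}$, where $\rho=\kappa^{1/2}(\det\Phi_\infty)^{1/4}$. Its induced metric $\tilde g_S$, its trace-free second fundamental form $\Sigma_S$, and the values of $\mathcal A,\Phi$ along it satisfy*
$$\|\tau^2\tilde g_S-9\gamma\|_{H^s}+\|\tau\Sigma_S\|_{H^{s-1}}+\|\tau\mathcal A\|_{H^s}+\|\Phi-\Phi_\infty\|_{H^s}\le C\varepsilon e^{-\mu S}.\tag{3}$$
*Estimate (2) also holds for the hypersurfaces $M_S\times\mathbb T^q$, with $t$ replaced by $e^S$.*

For $s=4$ this gives both forms of the main theorem of Branding, Fajman and Kröncke [BFK, Theorems 1.1 and 7.1]. Three conventions need comment.

- Their Einstein metric is $9\gamma$. Data close to those of another slice of $\bar g$ reduce to ours by a constant rescaling, which only changes $\delta$. Their small reduced data assemble through (1) into small data $(g_0,k_0)$.
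- The convergence $\mathcal A\to0$ is meant after the natural rescaling by $\tau$. This is the weight in their total energy; the unweighted potential is only shown to be bounded [BFK, Lemma 7.3]. The weight is needed already for the linearized equations. If $\xi$ is a coclosed one-form with Hodge eigenvalue $\ell^2>0$, then $\cos(\ell T)\,\xi$ solves Maxwell's equations on $\eta$ and does not decay.
- For data of finite regularity, developments are understood, as in [BFK], among invariant metrics of that regularity.

### 1.2 Previous proofs

Stability of the vacuum Milne model is due to Andersson and Moncrief [AM1, AM2]. The only previous proof of the theorem above that I know is that of [BFK]. It reduces to a four-dimensional Einstein–Maxwell–wave map system and imposes the constant mean curvature, spatially harmonic gauge of [AM2]. It then needs:

- an elliptic-hyperbolic local existence theory and a constant mean curvature initial slice;
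- a further elliptic gauge for $\mathcal A$;
- three different energies;
- elliptic estimates for the lapse, the shift, the electric potential, and their time derivatives;
- the momentum constraint, to recover a lost derivative.

Later work on Milne with electromagnetic or scalar fields [BF, FU] uses the same gravitational gauge. A second approach, developed for the vacuum and Klein–Gordon cases, uses curvature energies with either a constant mean curvature gauge [W] or a Gaussian gauge [WY]. The Gaussian gauge removes the lapse. It still couples the Bianchi system to transport and elliptic estimates for the second fundamental form.

### 1.3 What is new

The new step is Proposition 1: the gauge (6)–(7) makes the linearized $(4+q)$-dimensional equations diagonal. With it, parts (a) and (b) follow from one energy estimate. They need no Kaluza–Klein field equations, no separate Maxwell gauge and no elliptic gauge equation. Part (c) solves one scalar elliptic equation on the spacetime already constructed. No earlier stability theorem and no lemma of [BFK] is used. We obtain one decay rate for all components and do not optimize the rates separately.

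Several ideas are borrowed. Adapting a wave gauge to an expanding background is the method of Ringström [R]; see [BFW] for a recent use with slow expansion. Adding undifferentiated multiples of the gauge condition is constraint damping [GMCH]. Our weight is analogous to the one with which Tsamis and Woodard [TW] diagonalize linearized gravity on de Sitter space. Lemma 2 is the classical argument of Bochner and Koiso [K]. The energy is a form of the corrected energies of [CM, AM2]. Constant mean curvature slices are found by perturbation in [FK].

## 2. Notation and standard facts

We take all components in the $\bar g$-orthonormal frame
$$e_0=\partial_t,\qquad e_i=t^{-1}E_i,\qquad e_m=\partial_{y^m},$$
where $E_i$ is a local orthonormal frame of $\gamma$. The indices $i,j,l$ refer to $M$, the indices $m,n$ to the torus, and Greek indices to the whole frame. Repeated indices are summed.

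An invariant tensor thus becomes a $T$-dependent section of a tensor power of the bundle $\mathbb R\oplus T^*M\oplus\mathbb R^q$ over $M$. Give this bundle its positive definite metric. Let $D$ be the connection that is the Levi-Civita connection of $\gamma$ on $T^*M$ and trivial on the other summands. Write
$$\Delta=\gamma^{ij}D_iD_j,\qquad \dot u=\partial_Tu,\qquad \partial=(\partial_T,D).$$
The $H^k(M)$ inner product is $\langle u,w\rangle_k=\int_M\langle(1-\Delta)^ku,w\rangle$, with norm $\|\cdot\|_k$. Constants $C$ depend only on $M,\gamma,\mathbb T^q,\delta,s,\mu$.

We use the following standard facts.

**(F1) Sobolev calculus in dimension three** [T, Ch. 13]. We have $H^2\subset C^0$. For $k\ge2$ and $i,j\ge0$ with $i+j\le k$, multiplication $H^{k-i}\times H^{k-j}\to H^{k-i-j}$ is bounded. A smooth fibre-preserving map, defined near the zero section, induces a smooth map near $0$ in $H^k$ for $k\ge2$.

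**(F2) Local theory** [HKM; T, Ch. 16]. Consider a system
$$\ddot u-Y^i(u)D_i\dot u-G^{ij}(u)D_iD_ju=F(u,\partial u)$$
on $M$, with smooth coefficients, scalar principal part, and $G$ symmetric and positive definite. Small data in $H^s\times H^{s-1}$, $s\ge4$, have a unique local solution in $C^0H^s\cap C^1H^{s-1}$. It continues in either time direction as long as $\|u\|_s+\|\dot u\|_{s-1}$ stays below a fixed small constant. It depends continuously on the data, and it is smooth if they are. For a linear homogeneous wave system with $C^1$ principal coefficients and continuous lower-order coefficients, an $H^2_{\rm loc}$ solution with zero Cauchy data vanishes.

**(F3) The maximal development** [CG]. Vacuum data have a maximal globally hyperbolic development, unique up to isometry. Every globally hyperbolic development embeds in it.

## 3. The gauge

Let $\nabla$ be the Levi-Civita connection of $\bar g$. Then $\nabla_{e_j}e_0=t^{-1}e_j$, and the $e_0$-component of $\nabla_{e_j}e_i$ is $t^{-1}\gamma_{ij}$. On invariant covariant tensors this gives
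$$t\nabla_0=\partial_T,\qquad t\nabla_j=D_j-B_j,\qquad \nabla_m=0.\tag{4}$$
Here $B_j$ acts on one-forms by
$$(B_j\xi)_0=\xi_j,\qquad (B_j\xi)_i=\gamma_{ij}\xi_0,\qquad (B_j\xi)_m=0,$$
and on other tensors as a derivation. The tensor $B$ is $D$-parallel, and $B_j\eta=B_j\bar g=0$. The slices have mean curvature $3/t$, and $t^2\partial_t^2=\partial_T^2-\partial_T$. Hence
$$-t^2\nabla^\sigma\nabla_\sigma=\partial_T^2+2\partial_T-\Delta+2B_jD_j-B_jB_j .\tag{5}$$
The term $2B_jD_j$ couples the components of a tensor. The gauge is chosen to cancel it.

Write $g=\bar g+h$ and $\hat h=h-\frac12(\operatorname{tr}_{\bar g}h)\bar g$. Let $\nabla^g$ be the connection of $g$. Define the one-forms
$$V_\beta=g^{\sigma\zeta}\big(\nabla_\sigma h_{\zeta\beta}-\tfrac12\nabla_\beta h_{\sigma\zeta}\big),\qquad X=t^2V+2\hat h(t\partial_t,\cdot).\tag{6}$$
The gauge condition is $X=0$. To first order it says $\operatorname{div}(t^{-2}\hat h)=0$. We shall solve the reduced equation
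$$2t^2\operatorname{Ric}(g)_{\alpha\beta}-\nabla^g_\alpha X_\beta-\nabla^g_\beta X_\alpha=0.\tag{7}$$

Let $\phi=(h_{mn})$ be the torus block of $h$, and split
$$h=h'+h'',\qquad h''=\phi-\tfrac12(\operatorname{tr}_\delta\phi)\,\eta .$$
Our unknown is $u=(a,b,c,\psi,\omega,\phi)$, where
$$a=h'_{00},\qquad b_i=h'_{0i},\qquad c_{ij}=h'_{ij},\qquad \psi_m=h'_{0m},\qquad \omega_{im}=h'_{im}.$$
The map $h\mapsto u$ is a linear bundle isomorphism that commutes with $\partial_T$ and $D$. Let $Z$ be the finite-dimensional space of sections $(0,0,0,0,0,\phi)$ with $\phi$ constant.

**Proposition 1.** *For small invariant $h$, equation (7) is equivalent to*
$$\ddot u+2\dot u+Au=Y^i(u)D_i\dot u+Q^{ij}(u)D_iD_ju+N(u,\partial u),\tag{8}$$
*where*
$$Au=-\Delta u+\big(4a,\ 2b,\ -2c+2(\operatorname{tr}c)\gamma,\ \psi,\ -\omega,\ 0\big).$$
*The maps $Y,Q,N$ are smooth, fibre-preserving and independent of $T$. The coefficients $Y^i$ and $Q^{ij}=Q^{ji}$ act as scalars and vanish at $u=0$. The map $N$ vanishes to second order at the origin, and*
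$$N(z,0)=0\quad\text{for all small }z\in Z.\tag{9}$$

*Proof.* In local affine coordinates for the flat metric $\bar g$, the form $V$ is the contracted Christoffel symbol of $g$ with its index lowered. The usual formula for the Ricci tensor therefore reads
$$2\operatorname{Ric}(g)_{\alpha\beta}-\nabla^g_\alpha V_\beta-\nabla^g_\beta V_\alpha=-g^{\sigma\zeta}\nabla_\sigma\nabla_\zeta h_{\alpha\beta}+\mathcal Q_{\alpha\beta}.$$
Here $\mathcal Q$ is a sum of contractions of $\nabla h\otimes\nabla h$ with $g$ and $g^{-1}$.

We have $\nabla(t\partial_t)=\pi$, the projection onto the span of $e_0,\dots,e_3$. So the left side of (7) equals
$$-t^2g^{\sigma\zeta}\nabla_\sigma\nabla_\zeta h_{\alpha\beta}-2\Big[(dt)_\alpha\,t\nabla^\sigma\hat h_{\sigma\beta}+t\nabla_\alpha\hat h_{0\beta}+\pi_\alpha^\sigma\hat h_{\sigma\beta}+(\alpha\leftrightarrow\beta)\Big]+\mathcal Q'(h,t\nabla h).\tag{10}$$
In the bracket, the index is raised with $\bar g$. The remainder $\mathcal Q'$ is a smooth function of the frame components. It is independent of $t$ and vanishes to second order at the origin. By (4), expression (10) has no explicit dependence on $T$.

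We compute its linear part. The first two terms in the bracket add up to
$$t\nabla_j\hat h_{j\beta}\ \ (\alpha=0),\qquad t\nabla_i\hat h_{0\beta}\ \ (\alpha=i),\qquad 0\ \ (\alpha=m).$$
This is $B_j$ acting on the first index of $t\nabla_j\hat h$. Adding $(\alpha\leftrightarrow\beta)$ and using $B_j\bar g=0$, we get
$$B_j(t\nabla_j\hat h)=B_j(t\nabla_jh)=B_jD_jh-B_jB_jh.$$
So the terms $B_jD_j$ in (5) and (10) cancel, and the linear part of (10) is
$$\ddot h+2\dot h-\Delta h+B_jB_jh-2(\pi\hat h+\hat h\pi).$$

The last two terms vanish on $h''$. Indeed $B_jh''=0$, and $\widehat{h''}=\phi+\frac12(\operatorname{tr}_\delta\phi)\delta$ has only torus components. On $h'$ we use
$$(B_lh')_{00}=2b_l,\qquad (B_lh')_{0i}=c_{li}+a\gamma_{li},\qquad (B_lh')_{ij}=\gamma_{li}b_j+\gamma_{lj}b_i,$$
$$(B_lh')_{0m}=\omega_{lm},\qquad (B_lh')_{im}=\gamma_{li}\psi_m .$$
These give the following table.

| component | $B_lB_lh'$ | $2(\pi\widehat{h'}+\widehat{h'}\pi)$ | difference |
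|---|---|---|---|
| $00$ | $6a+2\operatorname{tr}c$ | $2a+2\operatorname{tr}c$ | $4a$ |
| $0i$ | $6b$ | $4b$ | $2b$ |
| $ij$ | $2c+2a\gamma$ | $4c+2(a-\operatorname{tr}c)\gamma$ | $-2c+2(\operatorname{tr}c)\gamma$ |
| $0m$ | $3\psi$ | $2\psi$ | $\psi$ |
| $im$ | $\omega$ | $2\omega$ | $-\omega$ |
| $mn$ | $0$ | $0$ | $0$ |

Thus the linear part is $\ddot u+2\dot u+Au$. The principal part of (10) is $-g^{00}\partial_T^2-2g^{0i}D_i\partial_T-g^{ij}D_iD_j$. Dividing by $-g^{00}$ gives (8).

Finally, if $u=z\in Z$ is independent of $T$, then
$$g=\big(1-\tfrac12\operatorname{tr}_\delta\phi\big)\eta+(\delta+\phi)\tag{11}$$
with $\phi$ constant. This metric is flat. Also $\nabla h=0$ and $\hat h(\partial_t,\cdot)=0$, so $X=0$. Hence $z$ solves (8), which is (9). ∎

**Lemma 2.** *The operator $A$ is self-adjoint, commutes with $\Delta$, and vanishes on $Z$. On the $L^2$-orthogonal complement $Z^\perp$ we have $A\ge\lambda$.*

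*Proof.* The first three claims hold because $A+\Delta$ is a parallel symmetric endomorphism that annihilates $\phi$. The lower bound is clear for $a,b,\psi$, and for $\phi$ of mean zero.

Let $\xi$ be a one-form and $c$ a symmetric 2-tensor. Integrate by parts and commute derivatives, using that the curvature is $-1$:
$$\|D\xi\|_0^2\ge\int_M D_j\xi_i\,D_i\xi_j=\|\operatorname{div}\xi\|_0^2+2\|\xi\|_0^2,$$
$$\|Dc\|_0^2\ge\int_M D_lc_{ij}\,D_ic_{lj}=\|\operatorname{div}c\|_0^2+3\|c\|_0^2-\|\operatorname{tr}c\|_0^2 .$$
Hence $A\ge1$ on the components $\omega$ and $c$. ∎

## 4. The energy estimate

**Proposition 3.** *If $\|u(0)\|_s+\|\dot u(0)\|_{s-1}\le\varepsilon$ and $\varepsilon$ is small, the solution of (8) exists for all $T\ge-2$. There is $z_\infty\in Z$, with $|z_\infty|\le C\varepsilon$, such that $U=u-z_\infty$ satisfies $\partial^jU\in C^0H^{s-j}$ and*
$$\|\partial^jU(T)\|_{s-j}\le C\varepsilon e^{-\mu T},\qquad 0\le j\le s.\tag{12}$$

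*Proof.* Put $k=s-1$. First let the data be smooth. Work on a time interval containing $0$ on which
$$\|u\|_{k+1}+\|\dot u\|_k\le\theta,\tag{13}$$
where $\theta$ is a small constant to be chosen. The constants below do not depend on $\theta$.

*The linear terms.* Fix $\nu$ with $\mu<\nu<1-\sqrt{1-\lambda}$. Then $\nu(2-\nu)<\lambda$. Put $A_\nu=A-\nu(2-\nu)$. Split $u=z+v$ with $z\in Z$ and $v\in Z^\perp$; this splitting is orthogonal in every $H^k$. Define
$$p=\dot u+\nu v,\qquad E_0=\|p\|_k^2+\langle A_\nu v,v\rangle_k .$$
By Lemma 2, $\langle A_\nu v,v\rangle_k$ is at least a positive multiple of $\|v\|_k^2$. It is also at least $\|v\|_{k+1}^2-C\|v\|_k^2$. So $E_0$ is comparable to $\|v\|_{k+1}^2+\|\dot u\|_k^2$.

Let $R$ be the right side of (8). Then $\dot p=-2\dot z-(2-\nu)(\dot v+\nu v)-A_\nu v+R$, and therefore
$$\tfrac12\dot E_0=-2\|\dot z\|_k^2-(2-\nu)\|\dot v+\nu v\|_k^2-\nu\langle A_\nu v,v\rangle_k+\langle R,p\rangle_k.\tag{14}$$
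The sum of the first three terms on the right lies between $-2E_0$ and $-\nu E_0$.

*The semilinear term.* By (F1), $N$ is a smooth map on $H^k$. Its derivative vanishes at the origin, so it is $O(\theta)$ on the segment from $(z,0)$ to $(u,\partial u)$. By (9) and $Du=Dv$,
$$\|N(u,\partial u)\|_k=\|N(u,\partial u)-N(z,0)\|_k\le C\theta E_0^{1/2}.$$

*The quasilinear terms.* Define the differential operator
$$\mathcal D=(1-\Delta)^{k/2}\ \ (k\text{ even}),\qquad \mathcal D=(1,D)(1-\Delta)^{(k-1)/2}\ \ (k\text{ odd}).$$
Then $\langle w,w'\rangle_k=\int_M\langle\mathcal Dw,\mathcal Dw'\rangle$. We have $\|Y\|_{k+1}+\|Q\|_{k+1}+\|\dot Q\|_k\le C\theta$. The Leibniz rule and (F1) give
$$\|[\mathcal D,Y^iD_i]p\|_0+\|[\mathcal D,Q^{ij}D_iD_j]v\|_0\le C\theta E_0^{1/2}.$$
Since $\dot u=p-\nu v$, one integration by parts gives
$$\langle Y^iD_i\dot u,p\rangle_k=\tfrac12\int_M Y^iD_i|\mathcal Dp|^2+O(\theta E_0)=O(\theta E_0).$$
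Next put $E_1=\int_MQ^{ij}\langle D_i\mathcal Dv,D_j\mathcal Dv\rangle$, so that $E_1=O(\theta E_0)$. Elements of $Z$ are parallel, so $D\mathcal Dp=D\mathcal D(\dot v+\nu v)$. One integration by parts gives
$$\langle Q^{ij}D_iD_ju,p\rangle_k=-\int_MQ^{ij}\langle D_j\mathcal Dv,D_i\mathcal D\dot v\rangle+O(\theta E_0)=-\tfrac12\dot E_1+O(\theta E_0).$$

*Closing the estimate.* Let $E=E_0+E_1$. Inserting these bounds in (14) gives
$$-CE\le\dot E\le(-2\nu+C\theta)E\le-2\mu E,$$
once $\theta$ is fixed small enough. The right inequality controls $T\ge0$, and the left one controls $-2\le T\le0$. Thus
$$\|v\|_s+\|\dot u\|_{s-1}\le C\varepsilon e^{-\mu T}.\tag{15}$$
Integrating the bound on $\dot z$ gives $|z|\le C\varepsilon$. For $\varepsilon\ll\theta$ this improves (13), so by (F2) the solution exists for all $T\ge-2$.

The data for (8) are subject to no constraint. We may therefore approximate arbitrary data by smooth data, and (F2) extends these conclusions to them. By (15), $z$ has a limit $z_\infty$, and (12) holds for $j\le1$.

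*Higher time derivatives.* Put
$$G^{ij}=\gamma^{ij}+Q^{ij}(u),\qquad P=\partial_T^2-Y^i(u)D_i\partial_T-G^{ij}D_iD_j .$$
Since $z_\infty$ is a stationary solution, (8) takes the form
$$PU=F(U,\partial U),\qquad F\text{ smooth},\quad F(0,0)=0.\tag{16}$$
Solve (16) for $\ddot U$ and apply $\partial_T^{j-2}$. Induction on $j$, using the product rule (F1) with exponent $s-2\ge2$, gives the remaining cases of (12) and the stated continuity. ∎

## 5. Proof of parts (a) and (b)

**Initial data.** At $t=1$ set $g=-dt^2+g_0$, and set $\partial_tg=2k_0$ on vectors tangent to the slice. This leaves the derivatives $\dot h_{0\beta}$ free. By (6),
$$X_0=-\tfrac12\dot h_{00}+\cdots,\qquad X_\beta=-\dot h_{0\beta}+\cdots\quad(\beta\ne0).$$
The omitted terms are determined by $(g_0,k_0)$ and are $O(\varepsilon)$ in $H^{s-1}$. Choose $\dot h_{0\beta}$ so that $X=0$ at $t=1$. Proposition 3, with $C\varepsilon$ in place of $\varepsilon$, gives an invariant solution $g$ of (7) for $T\ge-2$. By (12), it is of class $C^2\cap H^4_{\rm loc}$.

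**The metric is vacuum.** By (7), twice the Einstein tensor of $g$ is
$$t^{-2}\big(\nabla^g_\alpha X_\beta+\nabla^g_\beta X_\alpha-g_{\alpha\beta}\operatorname{div}_gX\big).\tag{17}$$
Let $n$ be the future unit normal of the initial slice. There $X=0$, so $\nabla^g_\alpha X_\beta=-n_\alpha\xi_\beta$ with $\xi=\nabla^g_nX$. Contracting (17) with $n^\alpha$ gives $\xi_\beta$. The constraint equations say that this contraction vanishes. So $X$ has zero Cauchy data.

By the Bianchi identity, (17) is divergence free:
$$\Box_gX_\beta+\operatorname{Ric}(g)_\beta{}^\alpha X_\alpha=2t^{-1}(\operatorname{grad}_gt)^\alpha\big(\nabla^g_\alpha X_\beta+\nabla^g_\beta X_\alpha-g_{\alpha\beta}\operatorname{div}_gX\big).$$
This is a linear homogeneous wave system. By (F2), $X\equiv0$, and so $\operatorname{Ric}(g)=0$.

**Completeness.** The frame components of $h$ are $O(\varepsilon)$. Hence $dt$ is timelike, and the frame components of any future causal vector $\xi$ satisfy $|\xi|\le2\,dt(\xi)$. The slices are compact, so every inextendible causal curve meets each slice exactly once. The development is therefore globally hyperbolic.

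The metric (11) belonging to $z_\infty$ is $\nabla$-parallel. So (4) and (12) give $|\nabla g|\le C\varepsilon t^{-1-\mu}$, and the same bound holds for the tensor $\nabla^g-\nabla$. Consider a future causal geodesic with tangent $\xi$, and let a prime denote the derivative in an affine parameter. Since $\nabla dt=-t\gamma\le0$,
$$t''=(\nabla^gdt)(\xi,\xi)\le C\varepsilon\,t^{-1-\mu}(t')^2 .$$
Thus $d(\log t')/dt\le C\varepsilon t^{-1-\mu}$, and $t'$ is bounded to the future. On a bounded forward parameter interval, the geodesic and its tangent therefore stay in a compact set. So the geodesic is future complete.

**Maximality.** By (F3), our development embeds in the maximal one. A point to the future of the initial slice lies on a timelike geodesic issuing from that slice. This geodesic is future complete in our development, so the point belongs to our development. By the uniqueness in (F3), the translations of the data extend to isometries of the whole maximal development. This proves (a).

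**Convergence.** Write the metric (11) belonging to $z_\infty$ as $\kappa\eta+\Phi_\infty$. The tensor $[g_t]_t$ consists of the spatial frame components of $g$. The tensor $t[k_t]_t$ consists of those of $-(-g^{00})^{-1/2}\,t\nabla^gdt$. By (4), both are smooth $T$-independent functions of $(u,\partial u)$. At $(z_\infty,0)$ they equal $\kappa\gamma+\Phi_\infty$ and $\sqrt\kappa\,\gamma$. Now (2) follows from (12) and (F1). This proves (b). ∎

## 6. Proof of part (c)

We first show that restricting the solution to a spacelike graph loses no derivative.

**Lemma 4.** *Let $S\ge-1$, and let $f$ satisfy $\|f\|_{s+1}\le1$ and $|f|,|Df|\le\frac12$. Put $W_j(x)=(\partial^jU)(S+f(x),x)$. Then*
$$\|W_0\|_s+\|W_1\|_{s-1}\le C\varepsilon e^{-\mu S}.$$

*Proof.* Suppose first that $u$ is smooth. Let $w=\partial^jU$ with $j\le s-1$, and differentiate (16). Each term of $Pw$ is a bounded coefficient times a nonempty product of derivatives of $(U,\partial U)$, of total order at most $s-1$. By (12) and (F1), $\|Pw\|_0\le C\varepsilon e^{-\mu T}$.

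We have the identity $2\langle Pw,\dot w\rangle=\partial_TJ^0+D_iJ^i+O(|\partial w|^2)$, where
$$J^0=|\dot w|^2+G^{il}\langle D_iw,D_lw\rangle,\qquad J^i=-Y^i|\dot w|^2-2G^{il}\langle D_lw,\dot w\rangle .$$
Integrate it over $\{S-1\le T\le S+f(x)\}$. The interior terms and the bottom boundary term are $O(\varepsilon^2e^{-2\mu S})$ by (12). The integrand on the graph is
$$J^0-J^iD_if\ge(1-|Df|-C\varepsilon)|\partial w|^2\ge\tfrac14|\partial w|^2.$$
Together with the pointwise bound on $U$, this gives $\|W_j\|_0\le C\varepsilon e^{-\mu S}$ for $0\le j\le s$.

By the chain rule, $DW_j$ is a contraction of $W_{j+1}$ with $(1,Df)$. So (F1) gives
$$\|W_j\|_{s-j}\le C\big(\|W_j\|_0+\|W_{j+1}\|_{s-j-1}\big).$$
Downward induction from $j=s$ proves the claim.

In general, take the smooth approximations used in Proposition 3. They converge in $C^1$ on compact time intervals. Their asymptotic values converge to $z_\infty$, because (12) holds uniformly. The bound passes to the limit by weak compactness. ∎

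**The equation for the leaves.** The frame components of $\tilde g$, $\mathcal A$ and $\Phi$ in (1) are smooth functions of $u$. At $u=z_\infty$ these fields are $\rho^2\eta$, $0$ and $\Phi_\infty$. In particular,
$$\tilde g=\rho^2e^{2T}\big(-dT^2+\gamma+r(U)\big),\qquad r\text{ smooth},\quad r(0)=0.\tag{18}$$
All such functions depend smoothly on the small parameter $z_\infty$, so our constants are uniform in it. By (12) and (18), $|\nabla\tilde g|\le C\varepsilon t^{-1-\mu}$. The completeness argument of Section 5 therefore applies to $\tilde g$ as well.

For the graph $T=S+f(x)$, write $j^2f=(f,Df,D^2f)$ and $W=W^{S,f}=(W_0,W_1)$. Translation by $S$ multiplies the factor $e^{2T}$ in (18) by a constant. So the induced metric, second fundamental form and mean curvature of the graph are
$$(\rho e^S)^2\,\mathcal G(f,Df,W_0),\qquad \rho e^S\,\mathcal K(j^2f,W),\qquad (\rho e^S)^{-1}\,\mathcal H(j^2f,W).$$
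The functions $\mathcal G,\mathcal K,\mathcal H$ are smooth and independent of $S$. At the origin they equal $\gamma,\gamma,3$.

For $W=0$, the conformal transformation law for mean curvature gives
$$\mathcal H=e^{-f}\left(\operatorname{div}\frac{Df}{\sqrt{1-|Df|^2}}+\frac{3}{\sqrt{1-|Df|^2}}\right).$$
Hence $\mathcal H=3+(\Delta-3)f+\mathcal R(j^2f,W)$, where $\mathcal R(\cdot,0)$ vanishes to second order at the origin. The operator $3-\Delta:H^{j+2}\to H^j$ is an isomorphism for every $j\ge0$. So the equation $\mathcal H=3$ becomes
$$f=\mathcal T_Sf:=(3-\Delta)^{-1}\mathcal R(j^2f,W^{S,f}).$$

**Solving it.** Let $\mathcal B=\{\|f\|_{s+1}\le\theta\}$, with a new small constant $\theta$. By weak compactness, $\mathcal B$ is complete in the $H^2$ metric. For $f\in\mathcal B$, Lemma 4 and (F1) give
$$\|\mathcal T_Sf\|_{s+1}\le C\big(\|f\|_{s+1}^2+\varepsilon e^{-\mu S}\big).\tag{19}$$
By (12), $|\partial U|+|\partial^2U|\le C\varepsilon$. So, pointwise,
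$$|W^{S,f}-W^{S',f'}|\le C\varepsilon\big(|S-S'|+|f-f'|\big).$$
The derivative of $\mathcal R$ in its first argument is $O(\theta+\varepsilon)$, and its derivative in $W$ is bounded. Estimating the difference of the two values of $\mathcal R$ in $L^2$ gives
$$\|\mathcal T_Sf-\mathcal T_{S'}f'\|_2\le C(\theta+\varepsilon)\|f-f'\|_2+C\varepsilon|S-S'|.\tag{20}$$
Choose $\theta$ small and then $\varepsilon$ small. Then $\mathcal T_S$ is a contraction of $\mathcal B$. By (19) and (20), its fixed point $f_S$ satisfies
$$\|f_S\|_{s+1}\le C\varepsilon e^{-\mu S},\qquad \|f_S-f_{S'}\|_2\le C\varepsilon|S-S'|.\tag{21}$$

**The leaves foliate.** By (21) and interpolation, $S\mapsto f_S$ is continuous into $H^s\subset C^2$. By the mean value formula, the difference quotient $d=(f_S-f_{S'})/(S-S')$ solves a linear equation
$$(3-\Delta)d=R_1\cdot j^2d+R_2\,(1+d).$$
The coefficients $R_1,R_2$ are small in $C^0$. They depend continuously in $C^0$ on $(S,S')$, including at $S=S'$. So $d$ extends continuously to $S=S'$ with values in $H^2\subset C^0$.

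Thus $f_S(x)$ is $C^1$ in $(S,x)$, and $|\partial_Sf_S|\le C\varepsilon<1$. It follows that $(S,x)\mapsto(S+f_S(x),x)$ is a $C^1$ diffeomorphism onto the region above $M_{-1}$. This region contains $\{T\ge0\}$.

**The estimates.** On $M_S$ we have $\tau=3(\rho e^S)^{-1}$. Therefore
$$\tau^2\tilde g_S=9\,\mathcal G,\qquad \tau\Sigma_S=3(\mathcal K-\mathcal G).$$
The components of $\tau\mathcal A$ on $(\partial_T,E_i)$ are $3\rho^{-1}e^{f_S}$ times the components of $\mathcal A$ on $(e_0,e_i)$. So $\tau\mathcal A$ and $\Phi-\Phi_\infty$ are smooth functions of $(f_S,W_0)$ that vanish at the origin. Now (3) follows from (21), Lemma 4 and (F1).

Finally, the rescaled tangent vectors of $M_S\times\mathbb T^q$ are $e_m$ and
$$e^{-S}(E_i+D_if_S\,\partial_T)=e^{f_S}(e_i+D_if_S\,e_0).$$
Hence the rescaled induced metric is a smooth $S$-independent function of $(f_S,Df_S,W_0)$. By (4), the rescaled second fundamental form is a smooth $S$-independent function of $(j^2f_S,W)$. At the origin they equal $\kappa\gamma+\Phi_\infty$ and $\sqrt\kappa\,\gamma$. So (21), Lemma 4 and (F1) give (2) on these hypersurfaces. This completes the proof of the theorem. ∎
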